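\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\good}{\mathcal{G}}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Additivity violation via a single matrix entry]
{Additivity violation of quantum channels\\ made of GUEs and Ginibre ensembles\\
via a single matrix entry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{81P45, 60B20}
\keywords{quantum channels, minimum output entropy, additivity violation,
Gaussian unitary ensemble, Ginibre ensemble}

\begin{abstract}
Fukuda, Hasebe and Sato used strong convergence and a Haagerup inequality to
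prove that channels built from independent GUE or Ginibre matrices almost
surely violate additivity of the minimum output entropy. We give a short proof
of their theorem from first principles. The norm of a unitarily invariant
Hermitian random matrix is controlled by one diagonal entry, and for the
matrices at hand this entry is a sum of independent terms with explicit
Laplace transforms. No free probability, concentration of measure or net of
input states is needed. The same estimate shows that these channels violate
multiplicativity of the maximum output $p$-norm for every $p>1$, as those
authors conjectured.
\end{abstract}

\maketitle
\tableofcontents

\section{Background from quantum information and results}

Write $D_n$ for the set of quantum states on $\C^n$, that is, the positive
semi-definite matrices of trace one. Let $\|\cdot\|_p$ be the Schatten norm and
$S(\rho)=-\Tr[\rho\log\rho]$ the von Neumann entropy, with natural logarithms.
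The maximum output $p$-norm of a completely positive (CP) map $\Phi$, and the
minimum output entropy of a trace-preserving CP map (a channel) $\Psi$, are
\[
\|\Phi\|_p=\max_{\rho\in D_n}\|\Phi(\rho)\|_p
\qquad\text{and}\qquad
S_{\min}(\Psi)=\min_{\rho\in D_n}S(\Psi(\rho)).
\]
Norms are convex and $S$ is concave, so both extrema are attained at pure
states $|x\rangle\langle x|$. Product inputs give
\begin{equation}\label{eq:trivial}
\|\Phi\otimes\Phi'\|_p\ge\|\Phi\|_p\,\|\Phi'\|_p
\qquad\text{and}\qquad
S_{\min}(\Psi\otimes\Psi')\le S_{\min}(\Psi)+S_{\min}(\Psi').
\end{equation}
The multiplicativity and additivity problems \cite{AHW,KR} ask whether equality
always holds. The second is equivalent to additivity of the Holevo capacity
\cite{Shor}.

Random channels answer both questions in the negative. This was shown by Hayden
and Winter \cite{HW} for all $p>1$ and by Hastings \cite{Has} for the entropy.
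Hastings' argument was detailed and simplified in \cite{FKM,BH}. Other proofs
rest on Dvoretzky's theorem \cite{ASW}, on L\'evy's lemma and a net \cite{Fuk},
or on free probability \cite{BCN,CFZ,Col}. Explicit counterexamples have
recently been constructed \cite{SG,CLW}.

This paper concerns the model of Fukuda, Hasebe and Sato \cite{FHS}. Let
$X_1,\dots,X_k$ be independent $n\times n$ random matrices, all of one of the
following two types.
\begin{itemize}
\item Gaussian unitary ensemble (GUE): $X$ is Hermitian, and the variables
$X_{aa}$, $\sqrt2\operatorname{Re}X_{ab}$, $\sqrt2\operatorname{Im}X_{ab}$
$(a<b)$ are independent $N(0,1/n)$.
\item Ginibre ensemble (GE): the real and imaginary parts of all entries of
$X$ are independent $N(0,1/(2n))$.
\end{itemize}
We take $n,k\ge2$ and assume nothing about the joint law for different $n$.
With $W=\sum_iX_i^*X_i$, define a CP map and, when $W$ is invertible, its
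rectification to a channel:
\begin{equation}\label{eq:model}
\Phi_n(\rho)=\frac1k\sum_{i=1}^kX_i\rho X_i^*,
\qquad
\Psi_n(\rho)=\sum_{i=1}^kK_i\rho K_i^*,
\qquad K_i=X_iW^{-1/2}.
\end{equation}
Replacing each $X_i$ by its entrywise conjugate gives $\bar\Phi_n$ and
$\bar\Psi_n$. Since $\bar\Psi_n(\rho)=\overline{\Psi_n(\bar\rho)}$, the maps
$\Psi_n$ and $\bar\Psi_n$ have the same output spectra, and likewise for
$\Phi_n$ and $\bar\Phi_n$.

The main theorem of \cite{FHS}, their Theorem 4.5, states that for every
sufficiently large $k$, almost surely,
\begin{equation}\label{eq:main}
\limsup_{n\to\infty}S_{\min}(\Psi_n\otimes\bar\Psi_n)
<\liminf_{n\to\infty}S_{\min}(\Psi_n)+\liminf_{n\to\infty}S_{\min}(\bar\Psi_n).
\end{equation}
We give a self-contained proof for both ensembles in Theorem~\ref{thm:add}.
Theorem~\ref{thm:mult} then recovers the violation of multiplicativity for
$p>3/2$ \cite[Theorems 3.8 and 4.4]{FHS}. For $\Psi_n$ it covers every $p>1$,
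as conjectured in \cite[Appendix D]{FHS}.

The hard part of such a theorem is to show that \emph{every} output of $\Psi_n$
has nearly maximal entropy. As in \cite{CFZ,Col,FHS}, duality reduces this to a
norm bound for the matrices $\sum a_{ij}X_i^*X_j$. In \cite{FHS} that bound is
proved for semi-circular and circular elements, and is transferred to matrices
by the strong convergence theorem of Haagerup and Thorbj{\o}rnsen \cite{HT}.
Here we read it off from the $(1,1)$ entry, which involves only the first
columns of the $X_i$.

The idea that a random input overlaps the worst input with probability at least
$e^{-O(n)}$ is due to Hastings; see also \cite{FKM,BH} and
\cite[Section 4]{Fuk}. In those works it is applied to the output state, and
further probabilistic estimates are needed to keep that state inside a
``tube''. We apply it to a scalar quadratic form at an extreme eigenvector,
where the cross terms vanish and no such estimates are needed. A similar use of
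a random vector is familiar in numerical analysis \cite{Dix}.

Among earlier elementary proofs, the closest is Fukuda's \cite{Fuk}. It treats
Haar-random isometries, which covers GEs but not GUEs. It combines L\'evy's
lemma, an estimate of a median, a local Lipschitz bound and a net of the input
sphere; Lemmas~\ref{lem:entry} and~\ref{lem:haagerup} below replace all four.
Exponential moments of quadratic forms have also been used, together with nets
of inputs, for random unitary models \cite{Aub,LN}. The remaining ingredients
are known: a finite set of test matrices $(a_{ij})$ as in \cite{FHS,SG}, the
Bell input of \cite{HW}, and the quadratic entropy bound of \cite{Has,BH}.

Section~\ref{sec:quad} contains all the probability. Section~\ref{sec:add}
deduces \eqref{eq:main}, and Section~\ref{sec:mult} treats the $p$-norms.
Section~\ref{sec:disc} compares the constants with those of \cite{FHS}.

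\section{Quadratic polynomials in GUEs and GEs}\label{sec:quad}

A standard complex Gaussian vector has independent coordinates whose real and
imaginary parts are independent $N(0,1/2)$. Its law is unitarily invariant. The
squared moduli of its coordinates are independent exponential variables $\xi$,
which satisfy
\begin{equation}\label{eq:exp}
\Prob(\xi\ge s)=e^{-s}\quad(s\ge0),
\qquad
\E\,e^{u\xi}=\frac1{1-u}\quad(u<1).
\end{equation}

\subsection{The operator norm from one entry}

\begin{lemma}\label{lem:entry}
Let $M$ be a random $n\times n$ Hermitian matrix such that $U^*MU$ has the law
of $M$ for every unitary $U$. Then, for $t>0$,
\[
\Prob\big(\|M\|_\infty>2t\big)\le4^{n-1}\,\Prob\big(|M_{11}|>t\big).
\]
\end{lemma}

\begin{proof}
Let $x$ be a normalized standard complex Gaussian vector in $\C^n$, independent
of $M$. By invariance, $\langle x|M|x\rangle$ has the law of $M_{11}$.

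Condition on $M$, and let $v$ be a unit eigenvector whose eigenvalue has modulus
$\|M\|_\infty$. If $|\langle v|x\rangle|^2\ge3/4$, expanding $x$ in an
orthonormal eigenbasis containing $v$ gives
\[
|\langle x|M|x\rangle|\ge\tfrac34\|M\|_\infty-\tfrac14\|M\|_\infty
=\tfrac12\|M\|_\infty .
\]
By \eqref{eq:exp}, this case occurs with probability
\[
\Prob\big(\xi_1\ge3(\xi_2+\dots+\xi_n)\big)=\big(\E\,e^{-3\xi}\big)^{n-1}=4^{1-n}.
\]
Averaging over $M$ yields
$\Prob(|M_{11}|>t)\ge4^{1-n}\,\Prob(\|M\|_\infty>2t)$.
\end{proof}

\subsection{A Haagerup-type inequality for matrices}

For a Hermitian $k\times k$ matrix $A=(a_{ij})$, define the Hermitian matrix
\[
M_A=\sum_{i,j=1}^ka_{ij}X_i^*X_j-\Tr[A]\,I_n .
\]
The density of a GUE or GE depends only on $\|X\|_2$, so it is invariant under
$X\mapsto U^*XU$. Hence Lemma~\ref{lem:entry} applies to $M_A$.

\begin{lemma}\label{lem:haagerup}
If $\|A\|_2=1$, then $\Prob(\|M_A\|_\infty>8)\le4^ke^{-n/20}$.
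\end{lemma}

\begin{proof}
For $1\le m\le n$ put $z_m=\sqrt n\,((X_1)_{m1},\dots,(X_k)_{m1})^T\in\C^k$.
Then
\[
n\,(M_A)_{11}=\sum_{m=1}^nq(z_m),
\qquad\text{where}\quad q(z)=\langle z|A|z\rangle-\Tr A .
\]
The $z_m$ are independent. They are standard complex Gaussian vectors, except
that for GUEs $z_1$ has independent real $N(0,1)$ coordinates.

Let $\theta=\pm2/5$, and let $\alpha_1,\dots,\alpha_k$ be the eigenvalues of
$A$, so that $\sum_i\alpha_i^2=1$. For a standard complex Gaussian vector $z$,
diagonalizing $A$ and using \eqref{eq:exp} gives
\[
\E\,e^{\theta q(z)}=\prod_{i=1}^k\frac{e^{-\theta\alpha_i}}{1-\theta\alpha_i}
\le\prod_{i=1}^ke^{\theta^2\alpha_i^2}=e^{4/25},
\]
because $-u-\log(1-u)=\sum_{r\ge2}u^r/r\le u^2$ for $|u|\le1/2$. For the one
real vector, the crude bound $|q(z_1)|\le k+\|z_1\|^2$ gives
$\E\,e^{\theta q(z_1)}\le e^{2k/5}5^{k/2}\le4^k$. So for both ensembles
Markov's inequality, applied with each sign of $\theta$, shows that
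\[
\Prob\big(|(M_A)_{11}|>4\big)\le2\cdot4^k\,e^{4n/25}\,e^{-8n/5}
=2\cdot4^ke^{-1.44\,n}.
\]
Since $\log4<1.39$, Lemma~\ref{lem:entry} with $t=4$ gives the claim.
\end{proof}

For $x\in\C^n$, let $G(x)$ be the $k\times k$ matrix with entries
$G(x)_{ij}=\langle x|X_j^*X_i|x\rangle$. It is the transposed Gram matrix of
$X_1x,\dots,X_kx$. The next theorem says that these $k$ vectors are
orthonormal up to an error which does not grow with $k$.

\begin{theorem}\label{thm:gram}
Let $\good_n$ be the event that
\begin{equation}\label{eq:gram}
\|G(x)-I_k\|_2\le9\qquad\text{for all unit vectors }x\in\C^n .
\end{equation}
Then $\Prob(\good_n)\ge1-C_ke^{-n/20}$, where $C_k$ depends only on $k$. In
particular, for fixed $k$, almost surely $\good_n$ holds for all large $n$.
\end{theorem}

\begin{proof}
By compactness, the $\|\cdot\|_2$-unit sphere of Hermitian $k\times k$ matrices
has a finite subset $\mathcal A$ within distance $1/9$ of each of its points.
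For Hermitian $B\ne0$, taking $A\in\mathcal A$ closest to $B/\|B\|_2$ gives
$\Tr[AB]\ge\frac89\|B\|_2$. Hence, for every unit vector $x$,
\[
\tfrac89\,\|G(x)-I_k\|_2\le\max_{A\in\mathcal A}\Tr\big[A(G(x)-I_k)\big]
=\max_{A\in\mathcal A}\langle x|M_A|x\rangle
\le\max_{A\in\mathcal A}\|M_A\|_\infty .
\]
By Lemma~\ref{lem:haagerup}, the right side exceeds $8$ with probability at
most $4^k|\mathcal A|\,e^{-n/20}$. The last assertion follows from the
Borel--Cantelli lemma.
\end{proof}

\section{Violation of additivity of quantum channels}\label{sec:add}

The rest of the argument is deterministic. We assume that $\good_n$ holds and
that $k\ge8100$, so that $\delta:=9/\sqrt k\le1/10$.

\subsection{Output eigenvalues of the rectified maps}

For a unit vector $x$ we have $\langle x|W|x\rangle=\Tr G(x)$. By
\eqref{eq:gram} and the Cauchy--Schwarz inequality, this differs from $k$ by at
most $9\sqrt k$. Thus
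\begin{equation}\label{eq:W}
(1-\delta)I_n\le W/k\le(1+\delta)I_n .
\end{equation}
So $W$ is invertible, $\sum_iK_i^*K_i=I_n$, and $\Psi_n$ is a channel.

\begin{lemma}\label{lem:single}
For every unit vector $x$, the eigenvalues of $\Psi_n(|x\rangle\langle x|)$
form, up to zeros, a probability vector $(\lambda_1,\dots,\lambda_k)$ with
$\sum_i(k\lambda_i-1)^2\le100$.
\end{lemma}

\begin{proof}
Let $y$ be the unit vector in the direction of $W^{-1/2}x$, and let $Y$ be the
$n\times k$ matrix with columns $X_iy$. The state
$\Psi_n(|x\rangle\langle x|)$ is proportional to $YY^*$, and $Y^*Y=G(y)^T$. So
it has the same non-zero eigenvalues as $G(y)/g$, where $g=\Tr G(y)\ge9k/10$.
The multiple of $I_k$ nearest to $G(y)$ in $\|\cdot\|_2$ is $(g/k)I_k$. Hence
\[
\Big\|\frac kg\,G(y)-I_k\Big\|_2=\frac kg\,\Big\|G(y)-\frac gkI_k\Big\|_2
\le\frac{10}9\,\|G(y)-I_k\|_2\le10 .\qedhere
\]
\end{proof}

For the conjugate pair we follow \cite{HW} and use the Bell state
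$b=n^{-1/2}\sum_{a=1}^ne_a\otimes e_a$.

\begin{lemma}\label{lem:bell}
The eigenvalues of $\sigma=(\Psi_n\otimes\bar\Psi_n)(|b\rangle\langle b|)$
form, up to zeros, a probability vector $(\mu_1,\dots,\mu_{k^2})$ with
$\mu_1\ge1/k$.
\end{lemma}

\begin{proof}
We have $\sigma=\sum_{i,j}|v_{ij}\rangle\langle v_{ij}|$ with
$v_{ij}=(K_i\otimes\bar K_j)b$, so $\sigma$ has rank at most $k^2$. The $k$
numbers $\langle b|v_{ii}\rangle=\frac1n\Tr[K_i^*K_i]$ add up to $1$. By the
Cauchy--Schwarz inequality,
$\langle b|\sigma|b\rangle\ge\sum_i|\langle b|v_{ii}\rangle|^2\ge1/k$.
\end{proof}

\subsection{Violation of additivity}

\begin{theorem}[Violation of additivity]\label{thm:add}
Let $\log k>201$, and let $X_1,\dots,X_k$ be GUEs or GEs. On the event
$\good_n$,
\[
S_{\min}(\Psi_n\otimes\bar\Psi_n)\le2\log k-\frac{\log k-1}k
<2\log k-\frac{200}k\le S_{\min}(\Psi_n)+S_{\min}(\bar\Psi_n).
\]
Consequently, \eqref{eq:main} holds almost surely.
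\end{theorem}

\begin{proof}
The function $\phi(t)=t\log t-t+1$ is non-negative on $[0,\infty)$ and
increasing on $[1,\infty)$. Also $\phi(t)\le(t-1)^2$, since $\log t\le t-1$.
The entropy of a probability vector $\nu$ of length $N$ satisfies
\[
\log N-S(\nu)=\frac1N\sum_{j=1}^N\phi(N\nu_j).
\]
With $N=k$, Lemma~\ref{lem:single} gives
\[
\log k-S_{\min}(\bar\Psi_n)=\log k-S_{\min}(\Psi_n)\le\frac{100}k .
\]
With $N=k^2$, keeping only the first term, Lemma~\ref{lem:bell} gives
\[
2\log k-S(\sigma)\ge\frac{\phi(k)}{k^2}\ge\frac{\log k-1}k .
\]
This proves the inequalities. Their two middle terms do not depend on $n$, and
by Theorem~\ref{thm:gram} they almost surely hold for all large $n$. Hence
\eqref{eq:main} follows.
\end{proof}

\begin{remark}
The proof also gives a bound in finite dimension. By the volumetric estimate,
the unit sphere of $\mathbb R^d$ has an $\varepsilon$-net of at most
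$(1+2/\varepsilon)^d$ points. So we may take
$C_k=4^k19^{k^2}\le e^{4k^2}$. For $\log k>201$ and $n\ge100k^2$, additivity is
therefore violated with probability at least $1-e^{-k^2}$. This is the regime
$n\gtrsim k^2$ of \cite{Fuk}, now for GUEs as well.
\end{remark}

\section{Violation of multiplicativity}\label{sec:mult}

The same two lemmas handle the $p$-norms, with a different function in place of
$\phi$.

\begin{theorem}[Violation of multiplicativity]\label{thm:mult}
Let $1<p\le\infty$. For every sufficiently large $k$, almost surely,
\[
\liminf_{n\to\infty}\|\Psi_n\otimes\bar\Psi_n\|_p
>\limsup_{n\to\infty}\|\Psi_n\|_p\,\|\bar\Psi_n\|_p .
\]
If $p>3/2$, the same holds with $\Phi_n$ in place of $\Psi_n$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:gram}, it suffices to separate the two sides on $\good_n$
by bounds independent of $n$. Note that $0\le k\lambda_i\le11$ in
Lemma~\ref{lem:single}.

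First let $p<\infty$. The function $\phi_p(t)=t^p-1-p(t-1)$ is non-negative on
$[0,\infty)$ and increasing on $[1,\infty)$. The ratio $\phi_p(t)/(t-1)^2$
extends continuously to $t=1$, so it is at most some $c_p$ on $[0,11]$. For a
probability vector $\nu$ of length $N$,
\[
N^{p-1}\sum_{j=1}^N\nu_j^p=1+\frac1N\sum_{j=1}^N\phi_p(N\nu_j).
\]
Lemmas~\ref{lem:bell} and~\ref{lem:single} therefore give
\begin{equation}\label{eq:p}
\begin{aligned}
k^{2p-2}\,\|\Psi_n\otimes\bar\Psi_n\|_p^p
&\ge1+\frac{\phi_p(k)}{k^2}\ge1+k^{p-2}-\frac pk,\\
k^{2p-2}\,\|\Psi_n\|_p^p\,\|\bar\Psi_n\|_p^p
&\le\Big(1+\frac{100c_p}k\Big)^2=1+O(1/k).
\end{aligned}
\end{equation}
As $p>1$, the first bound exceeds the second for large $k$. For $p=\infty$, the
lemmas give $\|\Psi_n\otimes\bar\Psi_n\|_\infty\ge1/k$ and
$\|\Psi_n\|_\infty\|\bar\Psi_n\|_\infty\le121/k^2$, which suffices.

Next, $\Phi_n(\rho)=\Psi_n(T\rho T)$ with $T=(W/k)^{1/2}$. By \eqref{eq:W},
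conjugation by $T$ multiplies the trace of a state by at most $1+\delta$, and
conjugation by $(T\otimes\bar T)^{-1}$ multiplies it by at most
$(1-\delta)^{-2}$. Thus
\[
\|\Phi_n\|_p\le(1+\delta)\|\Psi_n\|_p,
\qquad
\|\Phi_n\otimes\bar\Phi_n\|_p\ge(1-\delta)^2\|\Psi_n\otimes\bar\Psi_n\|_p .
\]
Passing to $\Phi_n$ changes all the bounds above by factors $1+O(k^{-1/2})$.
This does not affect the case $p=\infty$. For $3/2<p<\infty$, the term
$k^{p-2}$ in \eqref{eq:p} is of larger order than $k^{-1/2}$, so the first
bound still exceeds the second for large $k$.
\end{proof}

\section{Discussions}\label{sec:disc}

The proof works because the two parameters never interact in the exponent. The
cost $4^{n-1}$ in Lemma~\ref{lem:entry} does not depend on $k$. The exponential
rate in Lemma~\ref{lem:haagerup} depends on $A$ only through $\|A\|_2$. The
number of test matrices does not depend on $n$. The resulting entropy deficit
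$O(1/k)$ of a single channel is then beaten by the deficit of order
$(\log k)/k$ of the Bell output.

Free probability gives finer information than our argument does. It yields the
constant $3$ in place of the constant $8$ of Lemma~\ref{lem:haagerup} as
$n\to\infty$. Accordingly, although \eqref{eq:main} is stated in \cite{FHS} for
large $k$ without a threshold, the estimates there apply from about
$\log k>20$, while ours need $\log k>201$. It also shows that $\|\Phi_n\|_p$
converges \cite[Theorem 3.4]{FHS}, so that the upper limit for $\Phi_n$ in
Theorem~\ref{thm:mult} is a limit. We neither use nor reprove these facts.

\end{document}
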